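\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\title{The Rayleigh-Taylor problem for viscous, compressible fluids\\ at critical surface tension}
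\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear stability of a heavy fluid resting on a lighter one in a horizontally periodic slab. Both fluids are compressible and viscous, and the viscosities may depend on the density. Earlier work treats every value of the surface tension except the critical one. We show that both outcomes occur at that value, according to the sign of an explicit number $\Gamma$ computed from the hydrostatic profile. If $\Gamma>0$, small perturbations decay at the optimal rate $t^{-1/2}$. If $\Gamma<0$, there are perturbations of size $\iota$ that escape in the optimal time $\iota^{-2}$. For analytic pressure laws, including those with $\Gamma=0$, the steady state is stable exactly when it locally minimizes the potential energy. For smooth pressure laws this criterion is false, and we give the correct one when the two periods differ.
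\end{abstract}

\section{Formulation of the problem}

\subsection{Formulation in Eulerian coordinates}

Two viscous barotropic fluids, which do not mix, are stacked over the torus
\[
\T=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z),\qquad L:=L_1\ge L_2>0.
\]
The lower fluid rests on the wall $\{y_3=-m\}$. The upper one is bounded either by a wall $\{y_3=\ell\}$ (the \emph{rigid lid} of \cite{GT}) or by an atmosphere of constant pressure $p_a$ (the \emph{free top} of \cite{JTW1,JTW2}). We treat the two cases together.

Write $\Sigma_j=\T\times\{j\}$. Let $\Sigma=\Sigma_0$ for the rigid lid and $\Sigma=\Sigma_0\cup\Sigma_\ell$ for the free top; in the first case all terms on $\Sigma_\ell$ are to be omitted. A function $h:\Sigma\to\mathbb R$ moves each $\Sigma_j\subset\Sigma$ to the graph $y_3=j+h(y_1,y_2)$. This determines the upper and lower fluid domains $\Omega_\pm(h)$, which together fill $\Omega(h)$. We put $\Omega_\pm=\Omega_\pm(0)$, $\Omega=\Omega(0)$, and
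\[
N=(-\nabla h,1),\qquad H(h)=\dv(\nabla h/|N|).
\]
The density $\rho$, the velocity $u$ and the height $h$ obey
\begin{equation}\label{NS}
\begin{cases}
\dt\rho+\dv(\rho u)=0&\text{in }\Omega_\pm(h),\\
\rho(\dt u+u\cdot\nabla u)+\nabla P(\rho)-\dv S=-g\rho e_3&\text{in }\Omega_\pm(h),\\
\dt h=u\cdot N,\quad \jump{P(\rho)I-S}N=\sigma H(h)N&\text{on the free surfaces},
\end{cases}
\end{equation}
where $u$ is continuous across the interface and zero on the walls, $g>0$, and
\[
S=\ep(\rho)\mathbb D^0u+\delta(\rho)(\dv u)I,\qquad \mathbb D^0u=Du+Du^T-\tfrac23(\dv u)I.
\]
Each fluid has its own smooth functions $P_\pm,\ep_\pm,\delta_\pm$, with $P_\pm,P_\pm',\ep_\pm>0$ and $\delta_\pm\ge0$. We usually drop the subscripts. The bracket $\jump{\cdot}$ is the value above a surface minus the value below it. Above the free top we set $\rho=0$, $S=0$, $P=p_a$.

The surface tension of the interface is $\sigma>0$. In formulas posed on $\Sigma$, the letter $\sigma$ stands on $\Sigma_\ell$ for the tension of the top, which is any positive constant. Everywhere else $\sigma$ and $\jump{\cdot}$ refer to the interface.

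\subsection{Steady-state solution}

We fix a steady state $u=0$, $h=0$, $\rho=\rho_0(y_3)$. Here $\rho_0$ is smooth and positive on $[-m,0]$ and on $[0,\ell]$, and
\[
(P(\rho_0))'=-g\rho_0,\qquad \jump{P(\rho_0)}=0\text{ on }\Sigma,\qquad \jump{\rho_0}=\rho_0^+-\rho_0^->0\text{ on }\Sigma_0 .
\]
The critical surface tension is
\[
\sigma_c=g\jump{\rho_0}L^2 .
\]
Let $\mathfrak h_\pm(\rho)=\int_{\rho_0^\pm}^\rho P_\pm'(r)r^{-1}dr$ be the enthalpy, $R=\mathfrak h^{-1}$ and $\Pi=P\circ R$. Then
\[
\Pi'=R,\qquad \rho_0=R(-gy_3),\qquad b:=R'(-gy_3)=\rho_0/P'(\rho_0)=-\rho_0'/g>0 .
\]

\subsection{Perturbations and their energy}

We measure the density perturbation by $q=\mathfrak h(\rho)+gy_3$. We write $\norm{\cdot}_k$ for the $H^k$ norm taken in each fluid separately, and $|\cdot|_s$ for the norm of $H^s(\Sigma)$. For a state $U=(\rho,u,h)$ we set
\[
\norm U=\norm q_2+\norm u_2+|h|_3,\qquad |U|_*=\norm q_0+\norm u_0+|h|_1 .
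\]
A state with $\norm U<\infty$ is \emph{admissible} if it satisfies the conditions on $u$ at the interface and the walls, satisfies the stress condition in \eqref{NS}, and has the same masses $M_\pm=\int_{\Omega_\pm(h)}\rho$ as the steady state. The masses are conserved, and the same normalization is made in \cite{JTW2}.

The potential energy is
\[
\cP(\rho,h)=\int_{\Omega(h)}\big(\rho\mathfrak h(\rho)-P(\rho)+g\rho y_3\big)+\mathcal S(h),\qquad
\mathcal S(h)=\int_\Sigma\sigma|N|+\int_{\Sigma_\ell}p_ah+\text{const},
\]
with the constant chosen so that $\cP(\rho_0,0)=0$. Multiplying the momentum equation by $u$ gives
\begin{equation}\label{energy}
\dot\cE=-\cD,\qquad \cE=\int_{\Omega(h)}\frac{\rho|u|^2}2+\cP,\qquad
\cD=\int_{\Omega(h)}\frac{\ep(\rho)}2|\mathbb D^0u|^2+\delta(\rho)|\dv u|^2 .
\end{equation}

We say that the steady state is
\begin{itemize}
\item \emph{stable} if small admissible data have global solutions and $\sup_t\norm{U(t)}\to0$ as $\norm{U(0)}\to0$;
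\item \emph{unstable} if there are $d>0$ and arbitrarily small admissible data whose solutions exist until a time at which $\norm h_{L^2(\Sigma_0)}=d$;
\item a \emph{local minimizer} if $\cP(\rho,h)\ge0$ whenever the masses are $M_\pm$ and $\norm q_2+|h|_3$ is small;
\item \emph{isolated} if no other admissible steady state has small norm.
\end{itemize}
Instability in this sense is stronger than the failure of stability. The constants $c,C>0$, and those implicit in $\ls$ and $\asymp$, depend only on the fixed parameters of the problem.

\subsection{Reformulation in Lagrangian coordinates}

Let $\eta$ be the flow map of $u$, starting from $\eta(0)=Id+\theta e_3$. Here $\theta\in H^3(\Omega)$ is a bounded linear extension of $h(0)$ that vanishes on the walls. Put $\zeta=\eta-Id$, $v=\dt\eta$ and $A=(D\eta)^{-T}$. In Lagrangian formulas we keep the names $\rho,q,H$ for their compositions with $\eta$, so that $\rho=R(q-gx_3-g\zeta_3)$. A subscript $A$ means that $\partial_i$ is replaced by $A_{ij}\partial_j$.

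We abbreviate $H^j(0,T;H^k)$ to $H^jH^k$ and write $H^{r,r/2}=L^2H^r\cap H^{r/2}L^2$. Spaces on $\Omega$ are taken in each layer separately. By a \emph{solution} we mean one for which $\eta(t)$ is a diffeomorphism on each closed layer, $v\in H^{3,3/2}$ and $q\in H^1H^2$, locally in time. This class is unchanged by an $H^3$ relabeling of the particles, so a solution can be restarted at any time.

Let $n=Ae_3/|Ae_3|$ be the unit normal, and let $G^{ij}$ be the inverse of the metric $\partial_i\eta\cdot\partial_j\eta$, $i,j\le2$. On $\Sigma$ we have $H=G^{ij}\partial_i\partial_j\zeta\cdot n$. Thus, with horizontal derivatives only,
\begin{equation}\label{curv}
H-\Delta\zeta_3=\mathsf c(\nabla\zeta)\nabla^2\zeta,\qquad \mathsf c\text{ smooth},\quad \mathsf c(0)=0 .
\end{equation}
Let $\Lambda=(1-\Delta)^{1/2}$ on $\Sigma$, and define a new unknown $z$ by
\begin{equation}\label{zdef}
\sigma\Lambda^2z=-\sigma H-g\jump{\rho_0}\zeta_3 .
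\end{equation}
Let $\cM$ be the orthogonal projection in $L^2(b\,dx)$ onto functions that are constant in each layer. Let $S_0v=\ep(\rho_0)\mathbb D^0v+\delta(\rho_0)(\dv v)I$. For $Y=(q,v,z)$, the system \eqref{NS} becomes
\begin{equation}\label{lag}
\mathfrak LY:=\begin{pmatrix}
b(\dt+\cM)q+\dv(\rho_0v)\\ \rho_0\dt v+\rho_0\nabla q-\dv S_0v\\ \dt z+z-v_3\\ \jump{\rho_0qI-S_0v}e_3+\sigma\Lambda^2z\,e_3
\end{pmatrix}=\cK Y+Q(Y),
\end{equation}
where the last two rows are posed on $\Sigma$,
\[
\cK Y=\big(b\cM q,\ 0,\ z-(1+g\jump{\rho_0}/\sigma)\Lambda^{-2}v_3,\ 0\big),
\]
and
\begin{align*}
Q_1&=b\big(P'(\rho_0)\dv v-P'(\rho)\dv_Av\big),\\
Q_2&=\rho_0(\nabla-\nabla_A)q+\rho_0\rho^{-1}\dv_AS_A-\dv S_0v,\\
Q_3&=-\Lambda^{-2}\dt(H-\Delta\zeta_3),\\
Q_4&=\big(\jump{\rho_0qI-S_0v}+\sigma\Lambda^2z\,I\big)(e_3-n)\\
&\qquad+\jump{S_A-S_0v-\big(P(\rho)-P(\rho_0)-\rho_0(q-g\zeta_3)\big)I}n .
\end{align*}
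The terms $b\cM q$ and $z$ have been added to both sides so that $\mathfrak L$ is damped. Conversely, put $\zeta=\theta e_3+\int_0^tv$. The third row of \eqref{lag} then propagates \eqref{zdef} from $t=0$, and we recover \eqref{NS}.

\section{Main results and discussion}

Guo and Tice \cite{GT} analyzed the linearization of \eqref{NS} under a rigid lid. They found exponentially growing modes when $\sigma<\sigma_c$, and proved that growth is at most polynomial when $\sigma\ge\sigma_c$. For constant viscosities, Jang, Tice and Wang proved nonlinear instability when $\sigma<\sigma_c$ \cite{JTW1} and nonlinear stability when $\sigma>\sigma_c$ \cite{JTW2}. Jiang, Jiang and Jiang \cite{JJJ} proved nonlinear instability in the non-periodic slab. This leaves $\sigma=\sigma_c$, where the linearization does not decide the question. That case is singled out as open in the discussion following the main theorem of \cite{JTW1}, and we know of no later work that resolves it.

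The threshold $\sigma_c$ depends on the fluids only through $\jump{\rho_0}$. What happens at the threshold depends on finer information. Set
\begin{equation}\label{ups}
Z=\int_{-m}^\ell\frac{g\,dx_3}{\rho_0P'(\rho_0)},\qquad
\Upsilon=\jump{(\rho_0')^2/\rho_0}+\begin{cases}\jump{\rho_0'/\rho_0}^2/Z&\text{for the rigid lid},\\0&\text{for the free top},\end{cases}
\end{equation}
and
\begin{gather*}
\alpha=2\Upsilon-\jump{\rho_0''}-\frac{\jump{\rho_0'}^2}{3\jump{\rho_0}}-\frac{3\jump{\rho_0}}{L^2},\qquad
\beta=2\Upsilon-2\jump{\rho_0''}-\frac{4\jump{\rho_0'}^2}{\jump{\rho_0}}-\frac{2\jump{\rho_0}}{L^2},\\
\Gamma=\begin{cases}\alpha&\text{if }L_1>L_2,\\ \min\{\alpha,\alpha+\beta\}&\text{if }L_1=L_2.\end{cases}
\end{gather*}

\begin{thm}[Proved in Section \ref{proofs}]\label{main}
Let $\sigma=\sigma_c$.
\begin{enumerate}
\item If $\Gamma>0$, the steady state is stable, and solutions with small admissible data satisfy
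\[
\norm{U(t)}\ls\min\{\norm{U(0)},\,t^{-1/2}\}.
\]
Each of them either decays exponentially or has $\liminf_{t\to\infty}t^{1/2}\norm{h(t)}_{L^2(\Sigma_0)}>0$. The second alternative occurs for arbitrarily small data.
\item If $\Gamma<0$, the steady state is unstable. There is $d>0$ such that, for all small $\iota>0$, some solution with admissible, piecewise smooth data and $\norm{U(0)}\asymp\iota$ first reaches $\norm h_{L^2(\Sigma_0)}=d$ at a time $T_\iota\asymp\iota^{-2}$. No faster escape is possible: admissible data with $\norm{U(0)}\le\iota$ give $\norm{U(t)}\ls\iota$ for $t\le c\iota^{-2}$.
\end{enumerate}
\end{thm}

Both signs already occur for isothermal gases. Let $P_\pm(\rho)=g\rho/s_\pm$ with $s_+>s_->0$, so that $\rho_0$ is a multiple of $s_\pm e^{-s_\pm x_3}$. Then
\begin{align*}
\frac{\alpha}{\jump{\rho_0}}&=\frac{2s_+^2+s_+s_-+2s_-^2}3+2\tau-\frac3{L^2},\\
\frac{\alpha+\beta}{\jump{\rho_0}}&=-\frac{10s_+^2+23s_+s_-+10s_-^2}3+4\tau-\frac5{L^2},
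\end{align*}
where $\tau=0$ for the free top, and for the rigid lid
\[
\tau=(s_+-s_-)\Big(\frac{e^{s_+\ell}-1}{s_+}+\frac{1-e^{-s_-m}}{s_-}\Big)^{-1}.
\]
With a free top, the critical state is therefore always unstable in a square cell. In a non-square cell it is stable for large $L$ and unstable for small $L$. Under a rigid lid it is stable in any given cell once both layers are thin enough.

Stability here is an effect of compressibility. If the derivatives of $\rho_0$ are formally set to zero, then $\alpha<0$. This agrees with the subcritical bifurcation that Wilke \cite{W} found for incompressible fluids in a cylinder.

For a given profile and ratio $L_1/L_2$, the number $\Gamma$ increases strictly with $L$, so it vanishes for at most one period. The next theorem applies to that period as well.

\begin{thm}[Proved in Section \ref{proofs}]\label{crit}
Let $\sigma=\sigma_c$.
\begin{enumerate}
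\item Suppose that $P_\pm$ are real analytic, or that the steady state is isolated. Then it is stable if it is a local minimizer, and unstable otherwise.
\item If $L_1>L_2$ and the steady state is not isolated, then it is stable.
\item If $L_1>L_2$, there are smooth pressure laws for which the steady state is stable but is not a local minimizer.
\end{enumerate}
\end{thm}

Our estimates also cover the other positive values of $\sigma$. For constant viscosities the following is due to \cite{JTW1,JTW2}, in higher norms. We record it because \cite{GT} allows the viscosities to vary.

\begin{thm}[Proved in Section \ref{proofs}]\label{noncrit}
If $\sigma>\sigma_c$, the steady state is stable, and $\norm{U(t)}\ls e^{-ct}\norm{U(0)}$ for small admissible data. If $0<\sigma<\sigma_c$, it is unstable.
\end{thm}

Together these results characterize stability for all $\sigma>0$ and all viscosities, provided that the pressure laws are analytic or the periods differ. We give no criterion when the following all hold: $\sigma=\sigma_c$, $L_1=L_2$, $\Gamma=0$, a pressure law is not analytic, and other steady states accumulate at the flat one.

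The proofs in \cite{JTW1,JJJ} compare the solution with a growing mode, and at $\sigma_c$ there is none. We show instead that the lowest Fourier modes of the interface behave like a gradient flow of a function $f$ on a finite-dimensional space. This uses only estimates at the level of the physical energy. A separate argument controls $\norm U$ by $|U|_*$, uniformly in time.

Several ideas are borrowed. Energy criteria for capillary fluids were proved by Solonnikov \cite{S1,S2} when the second variation is positive or takes negative values. Massari, Padula and Shimizu \cite{MPS} used the sign of the energy itself for a pendant liquid. The corrected energies of Lemma \ref{hypo} follow Padula's free work method \cite{P}. Our use of the \L ojasiewicz inequality follows Haraux and Jendoubi \cite{HJ}. For the analogues of parts 1 and 3 of Theorem \ref{crit} for gradient systems, see Absil and Kurdyka \cite{AK}. The linear theory uses the Laplace transform as in Beale \cite{B}, and estimates normal derivatives of the density as in Matsumura and Nishida \cite{MN}.

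Section \ref{var} constructs $f$ and computes its quartic part. Section \ref{wp} constructs solutions and controls their high norm. Section \ref{dyn} studies their growth and decay and proves the theorems.

\section{A reduced variational problem}\label{var}

\subsection{Reduction to finitely many modes}

For small $h$ and small $\mu=(\mu_+,\mu_-)\in\mathbb R^2$, define
\[
\Phi(h,\mu)=\sum_\pm\Big(\mu_\pm M_\pm-\int_{\Omega_\pm(h)}\Pi_\pm(\mu_\pm-gy_3)\,dy\Big)+\mathcal S(h).
\]
We have $\partial_\mu\Phi(0,0)=0$, and $\partial_\mu^2\Phi$ is negative definite. Hence $\Phi(h,\cdot)$ has a maximizer $\mu(h)$ that depends smoothly on $h$. The equation $\partial_\mu\Phi=0$ says that $\rho^h:=R(\mu(h)-gy_3)$ has masses $M_\pm$. Differentiating it gives $|\mu'(h)\phi|\ls|\phi|_0$. Put
\[
E(h)=\Phi(h,\mu(h))=\cP(\rho^h,h).
\]
The $L^2(\Sigma)$ gradient of $E$ is
\[
\cG(h)=\jump{P(\rho^h)}-\sigma H(h),
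\]
with the jump taken across the displaced surfaces. The map $\cG:H^3\to H^1$ is smooth near $0$, and it is analytic if $P_\pm$ are. The second variation is
\begin{multline}\label{hess}
E''(h)[\phi,\phi]=\int_\Sigma\sigma\Big(\frac{|\nabla\phi|^2}{|N|}-\frac{(\nabla h\cdot\nabla\phi)^2}{|N|^3}\Big)-g\jump{\rho^h}\phi^2\\
+\frac{\big(\int_{\Sigma_0}\rho_+^h\phi-\int_{\Sigma_\ell}\rho^h_+\phi\big)^2}{\int_{\Omega_+(h)}R'(\mu_+-gy_3)}
+\frac{\big(\int_{\Sigma_0}\rho_-^h\phi\big)^2}{\int_{\Omega_-(h)}R'(\mu_--gy_3)} .
\end{multline}
At $h=0$ the denominators are $|\T|D_\pm/g$, where
\[
D_+=\rho_0^+-\rho_0(\ell),\qquad D_-=\rho_0(-m)-\rho_0^- .
\]

On nonzero frequencies $\cG'(0)$ equals $\cL:=-\sigma\Delta-g\jump{\rho_0}$. If $\phi$ is a constant $\phi_0$ on $\Sigma_0$ and a constant $\phi_\ell$ on $\Sigma_\ell$, then
\begin{equation}\label{const}
\frac{E''(0)[\phi,\phi]}{g|\T|}=-\jump{\rho_0}\phi_0^2+\rho_0(\ell)\phi_\ell^2+\frac{(\rho_0^+\phi_0-\rho_0(\ell)\phi_\ell)^2}{D_+}+\frac{(\rho_0^-\phi_0)^2}{D_-},
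\end{equation}
where $\phi_\ell=0$ for the rigid lid. For the free top we use
\begin{equation}\label{top}
\min_{\phi_\ell}\Big\{\rho_0(\ell)\phi_\ell^2+\frac{(x-\rho_0(\ell)\phi_\ell)^2}{D_+}\Big\}=\frac{x^2}{\rho_0^+}.
\end{equation}
Accordingly, let $\tilde D_+=D_+$ for the rigid lid, $\tilde D_+=\rho_0^+$ for the free top, and $\tilde D_-=D_-$. Since $\tilde D_+\le\rho_0^+$, the form \eqref{const} is positive definite.

Let $K\subset L^2(\Sigma)$ be the span of the real Fourier modes on $\Sigma_0$ whose frequencies satisfy $0<\sigma|\xi|^2\le g\jump{\rho_0}$. It is finite-dimensional, and we write $|a|=|a|_0$ for $a\in K$. We have shown that $E''(0)$ is coercive in $H^1$ on $K^\perp$. By \eqref{hess}, so is $E''(h)$ when $h$ is small in $C^1$.

\begin{prop}\label{red}
Near $0\in K$ there is a smooth map $a\mapsto h_a\in H^3(\Sigma)$, with $h_a-a\in K^\perp$ and $|h_a-a|_3\ls|a|^2$, such that $f(a):=E(h_a)$ has the following properties.
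\begin{enumerate}
\item We have $\nabla f(a)=\cG(h_a)$ and $f(a)=\frac12\langle\cL a,a\rangle+O(|a|^3)$. The function $f$ is invariant under the isometries of $\T$, and it is analytic if $P_\pm$ are.
\item Let $U$ be a small state with masses $M_\pm$. Let $a$ be the projection of $h$ onto $K$, and put $\tilde h=h-h_a$, $\tilde q=q-\mu(h)$. Then
\begin{equation}\label{split}
\cR:=\cE-f(a)\asymp\norm u_0^2+\norm{\tilde q}_0^2+|\tilde h|_1^2,\qquad |U|_*\asymp|a|+\sqrt\cR,
\end{equation}
and
\begin{equation}\label{mono}
\langle\cG(h),\tilde h\rangle\gtrsim|\tilde h|_1^2,\qquad
\langle\cG(h),\nabla f(a)\rangle\ge\tfrac12|\nabla f(a)|^2-C|\tilde h|_1^2 .
\end{equation}
\item The steady state is a local minimizer if and only if $f\ge0$ near $0$. It is isolated if and only if $0$ is an isolated critical point of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $\cG'(0)$ preserves $K$ and maps $K^\perp\cap H^3$ isomorphically onto $K^\perp\cap H^1$. By the implicit function theorem there is a unique small $h_a\in a+K^\perp$ with $\cG(h_a)\in K$. This gives the bound on $h_a-a$ and part 1.

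The function $W(\rho)=\rho\mathfrak h(\rho)-P(\rho)$ has $W'=\mathfrak h$ and $W''>0$. Since $W'(\rho^h)+gy_3=\mu(h)$, and since $\rho$ and $\rho^h$ have the same masses,
\[
\cP(\rho,h)-E(h)=\int_{\Omega(h)}W(\rho)-W(\rho^h)-W'(\rho^h)(\rho-\rho^h)\asymp\norm{\tilde q}_0^2 .
\]
Now apply Taylor's formula to $E$ and $\cG$ on the segment from $h_a$ to $h$. We have $\langle\cG(h_a),\tilde h\rangle=0$, and $E''$ is bounded on $H^1$ and coercive on $K^\perp$. This gives $E(h)-f(a)\asymp|\tilde h|_1^2$ and \eqref{mono}, and so proves part 2.

The first claim of part 3 follows from \eqref{split}. A steady state has $\cD=0$, so $u=0$ by Korn's inequality \eqref{korn} below. Then $q$ is constant in each fluid, so $\rho=\rho^h$ and $\cG(h)=0$. The last equation says that $h=h_a$ and $\nabla f(a)=0$. Conversely, every critical point of $f$ gives a steady state.
\end{proof}

The state $(\rho^{h_a},0,h_a)$ violates the stress condition unless $\nabla f(a)=0$. This can be repaired at little cost in energy.

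\begin{lem}\label{data}
Fix $\gamma>0$. For small $a\in K$ there is an admissible, piecewise smooth state $U^a$ with height $h_a$ such that $|a|\le\norm{U^a}\le C_\gamma|a|$ and $\cR\le\gamma|\nabla f(a)|^2$. It is invariant under every isometry of $\T$ that fixes $a$.
\end{lem}

\begin{proof}
The function $h_a$ is smooth by elliptic regularity. Take $\rho=\rho^{h_a}$, and let $\nu_-$ be the trace of $\frac43\ep_-(\rho)+\delta_-(\rho)$ on the interface. Choose a smooth $\chi$, supported near $0$, with $\chi(0)=0$ and $\chi'(0)=1$. Set $u=0$ in the upper fluid and
\[
u=-\chi(y_3-h_a)\frac{\nabla f(a)}{\nu_-|N|^2}N
\]
in the lower fluid, where $\nabla f(a)\in K$ is a scalar function on $\T$. On the interface $u=0$ and $\jump SN=\nabla f(a)N=\cG(h_a)N$, which is the stress condition. On a free top that condition holds because $\cG(h_a)=0$ there. Finally, $\cR=\frac12\int\rho|u|^2\ls\norm\chi_{L^2}^2|\nabla f(a)|^2$, and $\norm\chi_{L^2}$ can be made as small as we wish.
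\end{proof}

\subsection{The reduced energy at critical surface tension}

In this subsection $\sigma=\sigma_c$. After a translation, every $a\in K$ has the form
\[
a=r_1\cos(y_1/L)+r_2\cos(y_2/L),\qquad\text{with }r_2=0\text{ if }L_1>L_2 .
\]
Both $h_a-a$ and $\mu(a)$ are $O(|a|^2)$. So for $C_1$ large, $C_2$ large in terms of $C_1$, and $a$ small,
\begin{equation}\label{minmax}
f(a)=\min_{\psi\in K^\perp,\ |\psi|_3\le C_1|a|^2}\ \ \max_{|\mu|\le C_2|a|^2}\Phi(a+\psi,\mu).
\end{equation}

\begin{prop}\label{quartic}
We have
\[
f(a)=\frac{g|\T|}{64}\Big(\alpha(r_1^2-r_2^2)^2+2(\alpha+\beta)r_1^2r_2^2\Big)+O(|a|^6).
\]
\end{prop}

\begin{proof}
Translation by half a period in each direction shows that $f$ is even. It therefore suffices to evaluate \eqref{minmax} up to $O(|a|^5)$. An overline denotes the average over $\T$. The interface contributes to $\Phi(h,0)$ the amount
\[
\int_{\Sigma_0}\frac\sigma2|\nabla h|^2-\frac\sigma8|\nabla h|^4-g\Big(\frac{\jump{\rho_0}}2h^2+\frac{\jump{\rho_0'}}6h^3+\frac{\jump{\rho_0''}}{24}h^4\Big)+O(|h|_3^5).
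\]
For $h=a+\psi$, the top contributes $\frac12\int_{\Sigma_\ell}\psi\cL\psi+O(|a|^6)$. Let $\psi_0,\psi_\ell$ be the averages of $\psi$ on $\Sigma_0,\Sigma_\ell$, and let $s=\overline{a^2}/2=(r_1^2+r_2^2)/4$. Maximizing in $\mu$ adds
\[
\frac{g|\T|}2\bigg(\frac{(\rho_0^+\psi_0+\rho_0'(0^+)s-\rho_0(\ell)\psi_\ell)^2}{D_+}+\frac{(\rho_0^-\psi_0+\rho_0'(0^-)s)^2}{D_-}\bigg)+O(|a|^5).
\]
To this order the optimal $\psi$ is constant on $\Sigma_\ell$, and we eliminate $\psi_\ell$ by \eqref{top}. Since $\cL a=0$ and $\overline{a^3}=0$, we obtain $f=g|\T|(T_1+T_2+T_3)+O(|a|^5)$, where
\begin{align*}
T_1&=-\frac{\jump{\rho_0}L^2}8\overline{|\nabla a|^4}-\frac{\jump{\rho_0''}}{24}\overline{a^4},\qquad
T_2=\min_{\psi\perp K,\ \overline\psi=0}\Big\{\frac1{2g}\overline{\psi\cL\psi}-\frac{\jump{\rho_0'}}2\overline{a^2\psi}\Big\},\\
T_3&=\frac{s^2}2\min_{x\in\mathbb R}\Big\{-\jump{\rho_0}x^2-2\jump{\rho_0'}x+\sum_\pm\frac{(\rho_0^\pm x+\rho_0'(0^\pm))^2}{\tilde D_\pm}\Big\}.
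\end{align*}
Here $\psi_0=sx$. The minimizing $\psi$ is $O(|a|^2)$, so it is allowed in \eqref{minmax}.

Put $X_1=r_1^4+r_2^4$ and $X_2=r_1^2r_2^2$. Then $L^4\overline{|\nabla a|^4}=\frac38X_1+\frac12X_2$ and $\overline{a^4}=\frac38X_1+\frac32X_2$, so
\[
64T_1=-\jump{\rho_0}L^{-2}(3X_1+4X_2)-\jump{\rho_0''}(X_1+4X_2).
\]
Next,
\[
a^2-\overline{a^2}=\tfrac12r_1^2\cos(2y_1/L)+\tfrac12r_2^2\cos(2y_2/L)+2r_1r_2\cos(y_1/L)\cos(y_2/L).
\]
The operator $\cL$ multiplies the first two terms by $3g\jump{\rho_0}$ and the last by $g\jump{\rho_0}$. Hence
\[
64T_2=-\frac{\jump{\rho_0'}^2}{\jump{\rho_0}}\Big(\frac{X_1}3+8X_2\Big).
\]
The expression minimized in $T_3$ equals
\[
\jump{(\rho_0')^2/\rho_0}+\sum_\pm A_\pm\Big(x+\frac{\rho_0'(0^\pm)}{\rho_0^\pm}\Big)^2,\qquad A_\pm=\frac{(\rho_0^\pm)^2}{\tilde D_\pm}\mp\rho_0^\pm .
\]
For the free top $A_+=0<A_-$. For the rigid lid $A_\pm>0$ and
\[
\frac1{A_+}+\frac1{A_-}=\frac1{\rho_0(\ell)}-\frac1{\rho_0^+}+\frac1{\rho_0^-}-\frac1{\rho_0(-m)}=Z .
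\]
In both cases the minimum is the number $\Upsilon$ of \eqref{ups}, so $64T_3=2\Upsilon(X_1+2X_2)$. Adding up gives $64(T_1+T_2+T_3)=\alpha X_1+2\beta X_2$, as claimed.
\end{proof}

\begin{lem}\label{osc}
If $L_1>L_2$, there are smooth pressure laws for which $f$ takes both signs in every neighborhood of $0$.
\end{lem}

\begin{proof}
Start from any pressure laws, and write $f(r)$ for $f(r\cos(y_1/L))$. Let $\varphi$ be smooth, supported near $0$, small in $C^3$, and $O(x^4)$ at $x=0$. Replace $\Pi_+(s)$ by $\Pi_+(s)+\varphi'(-s/g)$. The new function and its first two derivatives are positive, so it defines a pressure law through $P_+\circ\Pi_+'=\Pi_+$. The numbers $\rho_0^+$, $P_+(\rho_0^+)$, $M_+$ and $\sigma_c$ do not change, and $\Phi$ changes by $\int_{\Sigma_0}\varphi(h-\mu_+/g)$. By \eqref{minmax}, for small $r$ the change in $f(r)$ lies between the infimum and the supremum of
\begin{equation}\label{change}
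\int_\T\varphi\big(r\cos(y_1/L)+e\big)\qquad\text{over }\norm e_{L^\infty}\le C_\varphi r^2 .
\end{equation}

In particular, if $\varphi=\tau x^{2j}+O(|x|^{2j+1})$, the change is $\tau r^{2j}\int_\T\cos^{2j}(y_1/L)+O(|r|^{2j+1})$. Since $f$ is even and $O(r^4)$, we can cancel its Taylor coefficients one after another. Borel's lemma then gives a single $\varphi$ for which the new $f$ vanishes to infinite order. Cutting $\varphi$ off near $0$ makes it small in $C^3$.

We perturb this law once more. Choose $0<x_j\le2^{-j}$ with $x_{j+1}\le x_j/8$, decreasing so fast that $c_j:=j|f(x_j)|+e^{-1/x_j}$ satisfies $\sum_{i>j}c_i\le c_j/j$. Let $0\le\chi\in C_c^\infty((\frac14,\frac12))$ be nonzero, and put $\varphi(x)=\sum_{j\ge j_0}(-1)^jc_j\chi(x/x_j)$. Since $c_j=O(x_j^k)$ for every $k$, this function is smooth, vanishes to infinite order at $0$, and is small in $C^3$ for large $j_0$.

Take $r=x_j$ in \eqref{change}, with $j$ large. The terms with $i<j$ vanish, and those with $i>j$ contribute $O(c_j/j)$. The $j$th term has sign $(-1)^j$ and size $\asymp c_j$. So the new $f(x_j)$ has sign $(-1)^j$.
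\end{proof}

\section{Solutions near the steady state}\label{wp}

\subsection{A damped linear problem}

Let $\cV$ be the space of vector fields that are $H^1$ across the whole of $\Omega$ and vanish on the walls. Let $\mathfrak a(v,w)=\int_\Omega S_0v:D\bar w$. On a bounded Lipschitz domain in $\mathbb R^3$ one has $\norm v_1\ls\norm{\mathbb D^0v}_0+\norm v_0$, and the kernel of $\mathbb D^0$ consists of polynomials \cite{D}. The equation $\mathbb D^0v=0$ expresses $\partial_3v$ through horizontal derivatives, so a solution that vanishes on a wall is zero. By compactness,
\begin{equation}\label{korn}
\mathfrak a(v,v)\asymp\norm v_1^2\quad\text{on }\cV .
\end{equation}
A change of variables that is $C^1$-close to the identity then gives $\cD\asymp\norm u_1^2$ for small admissible states.

We use the standard trace, extension and interpolation properties of $H^{r,r/2}$ \cite{LM}. We also use Bogovskii's bounded right inverse of the divergence, which maps mean-zero $L^2$ functions on a box into $H^1_0$ \cite[Chapter III]{G}. Applied in each layer, it gives a bounded linear map $\mathcal B:L^2(\Omega)\to\cV$ with
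\begin{equation}\label{bog}
\dv(\rho_0\mathcal Bq)=b(q-\cM q),\qquad \mathcal Bq=0\text{ on }\Sigma .
\end{equation}

On the time interval $(0,T)$, $T\le\infty$, define
\begin{align*}
X&=H^2\times(H^2\cap\cV)\times H^3(\Sigma),\\
\mathbb X_T&=H^1H^2\times(H^{3,3/2}\cap L^2\cV)\times\big(L^2H^{7/2}(\Sigma)\cap H^1H^{5/2}(\Sigma)\big),\\
\mathbb F_T&=L^2H^2\times H^{1,1/2}\times L^2H^{5/2}(\Sigma)\times H^{3/2,3/4}(\Sigma).
\end{align*}
Elements of $\mathbb X_T$ are bounded, continuous and square integrable with values in $X$, and $\mathfrak L:\mathbb X_T\to\mathbb F_T$ is bounded. We call $Y_0\in X$ and $F\in\mathbb F_T$ \emph{compatible} if the fourth row of $\mathfrak L$, evaluated at $Y_0$, equals $F_4(0)$.

\begin{prop}\label{lin}
For compatible $Y_0\in X$ and $F\in\mathbb F_\infty$, the problem $\mathfrak LY=F$, $Y(0)=Y_0$ has a solution with
\begin{equation}\label{maxreg}
\norm Y_{\mathbb X_\infty}\ls\norm{Y_0}_X+\norm F_{\mathbb F_\infty}.
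\end{equation}
Solutions are unique on every time interval. For $1\le T<\infty$ and $Y\in\mathbb X_T$,
\begin{equation}\label{lindecay}
\norm{Y(T)}_X\le CT^{-1/2}\norm{Y(0)}_X+C_T\norm{\mathfrak LY}_{\mathbb F_T},
\end{equation}
where $C$ does not depend on $T$.
\end{prop}

\begin{proof}
If $F=0$, then $\int_\Omega(bq^2+\rho_0|v|^2)+\int_\Sigma\sigma|\Lambda z|^2$ does not increase. This proves uniqueness.

For functions with a single horizontal frequency $\xi$, and for $\operatorname{Re}\lambda\ge0$, write $'=\partial_3$ and
\[
k=(1+|\xi|^2)^{1/2},\qquad\omega=(k^2+|\lambda|)^{1/2},\qquad\norm v_\omega=\omega\norm v_0+\norm{v'}_0 .
\]
Put $B_\lambda(v,w)=\lambda(\rho_0v,w)+\mathfrak a(v,w)$. By \eqref{korn} and the one-dimensional trace inequality,
\begin{equation}\label{coer}
|B_\lambda(v,v)|\gtrsim\norm v_\omega^2,\qquad |v|_0\ls\omega^{-1/2}\norm v_\omega .
\end{equation}
The coefficient of $v''$ in $\dv S_0v$ is $\operatorname{diag}(\ep_0,\ep_0,\nu)$, where $\ep_0=\ep(\rho_0)$ and $\nu=\frac43\ep_0+\delta(\rho_0)$.

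\emph{Step 1: the velocity alone.} Consider
\begin{equation}\label{lame}
\rho_0\dt v-\dv S_0v=G_1\in H^{1,1/2},\qquad-\jump{S_0v}e_3=G_2\in H^{3/2,3/4}(\Sigma),
\end{equation}
with $v(0)=v_0\in H^2\cap\cV$ satisfying the second equation at $t=0$. With $\lambda$ in place of $\dt$, the weak form is $B_\lambda(v,w)=(G_1,w)+(G_2,w)_\Sigma$. By \eqref{coer} it has a solution, and $\omega\norm v_\omega\ls\norm{G_1}_0+\omega^{1/2}|G_2|_0$. Solving the equation for $v''$ and differentiating once gives
\begin{equation}\label{lameres}
\omega^3\norm v_0+\norm v_3\ls\omega\norm{G_1}_0+\norm{G_1}_1+\omega^{3/2}|G_2|_0 .
\end{equation}
Extend $G_1,G_2$ evenly in time and take $\lambda\in i\mathbb R$. Plancherel's theorem gives a solution $v^\flat\in H^{3,3/2}$ of \eqref{lame} on the whole line.

To correct its initial value, let $\mathcal A$ be the positive self-adjoint operator of the form $\mathfrak a$ in $L^2(\rho_0dx)$. By compatibility, $w_0=v_0-v^\flat(0)$ lies in its domain. By the spectral theorem, $w=e^{-t\mathcal A}w_0$ belongs to $H^1\cV\cap H^{3/2}L^2$ with norm $\ls\norm{\mathcal Aw_0}_0$. Then \eqref{lameres} with $\lambda=0$ bounds $w$ in $L^2H^3$. Thus $v^\flat+w$ solves \eqref{lame} with the required initial value and bound.

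\emph{Step 2: reduction.} Write $Y_0=(q_0,v_0,z_0)$, and put $q^1=e^{-t}q_0$, $z^1=e^{-t\Lambda}z_0$. Step 1 gives $v^1$ with $v^1(0)=v_0$ such that $(q^1,v^1,z^1)\in\mathbb X_\infty$ solves the second and fourth rows. After subtracting this triple we may assume that $Y_0=0$ and $F_2=F_4=0$. The Laplace transform of the problem, for $\operatorname{Re}\lambda>0$ and at frequency $\xi$, is
\begin{gather}
b(\lambda+\cM)q+\dv(\rho_0v)=F_1,\qquad(\lambda+1)z-v_3=F_3,\label{r1}\\
B_\lambda(v,w)=(q,\dv(\rho_0w))-k^2(\sigma z,w_3)_\Sigma\quad\text{for all }w\in\cV .\label{r2}
\end{gather}
Eliminating $q$ and $z$ leaves a form in $v$ whose real part is at least $\mathfrak a$. So there is a unique solution, and it is holomorphic in $\lambda$.

\emph{Step 3: tangential estimates.} Put
\[
\mathsf Y=\norm q_0+k^{3/2}|z|_0,\qquad\mathsf Z=\norm v_1+\norm{\cM q}_0+k|z|_0,\qquad\mathsf F=\norm{F_1}_0+k^{1/2}|F_3|_0 .
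\]
Take $w=v$ in \eqref{r2}, substitute \eqref{r1}, and take real parts. This gives $\mathsf Z^2\ls\mathsf F\mathsf Y$. Directly from \eqref{r1},
\begin{equation}\label{r3}
|\lambda|\big(\norm q_0+k^{1/2}|z|_0\big)\ls\mathsf F+\mathsf Z .
\end{equation}
If $|\lambda|\ge k$, it follows that $\mathsf Y\ls\mathsf F+\mathsf Z$.

If $|\lambda|\le k$, then $|B_\lambda(v,w)|\ls\norm v_1\norm w_1$. Taking $w=\mathcal Bq$ in \eqref{r2} gives $\norm{q-\cM q}_0\ls\norm v_1$. Taking $w$ with $w_3=z$ on $\Sigma$ and $\norm w_1\ls k^{1/2}|z|_0$ gives $k^{3/2}|z|_0\ls\norm v_1+\norm q_0$. Hence $\mathsf Y\ls\mathsf Z$.

In both cases $\mathsf Y+\mathsf Z\ls\mathsf F$. Also $\norm v_\omega\ls\mathsf Y$, by \eqref{r2} and \eqref{coer}. Let $\Psi=\norm{F_1}_2+|F_3|_{5/2}$, so that $k^2\mathsf F\ls\Psi$. Using \eqref{r3} again, we obtain
\begin{equation}\label{r4}
k^2(1+|\lambda|)\norm q_0+|z|_{7/2}+|\lambda||z|_{5/2}+\omega^2\norm v_\omega\ls\Psi .
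\end{equation}

\emph{Step 4: normal derivatives.} Divide the first equation of \eqref{r1} by $b$ and differentiate it in $x_3$. Together with the momentum equation this gives, in each layer,
\[
\ep_0v_1''=p_1,\qquad\ep_0v_2''=p_2,\qquad\nu v_3''-\rho_0q'=p_3,\qquad\lambda q'+P'(\rho_0)v_3''=p_4 .
\]
The $p_j$ are linear combinations of $\omega^2v$, $kv'$, $kq$, $F_1$ and $F_1'$, with coefficients bounded in $C^1$ uniformly in $\lambda$ and $\xi$. We have
\[
q'=\frac{\nu p_4-P'(\rho_0)p_3}{\nu\lambda+\rho_0P'(\rho_0)},
\]
and the denominator has modulus $\asymp1+|\lambda|$. By \eqref{r4},
\[
(1+|\lambda|)\norm{q'}_0+\norm{v''}_0\ls\norm p_0\ls\Psi/k .
\]
Differentiating once more, and using this bound and \eqref{r4},
\[
(1+|\lambda|)\norm{q''}_0+\norm{v'''}_0\ls\norm p_0+\norm{p'}_0\ls\Psi .
\]
Altogether,
\[
(1+|\lambda|)\norm q_2+\omega^3\norm v_0+\norm v_3+|z|_{7/2}+|\lambda||z|_{5/2}\ls\Psi,
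\]
uniformly in $\xi$ and $\operatorname{Re}\lambda>0$. Sum the squares over $\xi$. The Paley--Wiener theorem gives a solution that vanishes for $t\le0$ and satisfies \eqref{maxreg}.

\emph{Step 5: decay.} Extend $\mathfrak LY$ boundedly to $F\in\mathbb F_\infty$. Apply \eqref{maxreg} and uniqueness from the initial time $t\le T$. This gives $\norm{Y(T)}_X\ls\norm{Y(t)}_X+\norm F_{\mathbb F_\infty}$. Square, average over $t\in(0,T)$, and use \eqref{maxreg} again to get \eqref{lindecay}.
\end{proof}

\subsection{Solutions to \eqref{NS}}

\begin{prop}\label{cont}
There is $d_0>0$ such that admissible data with $\norm{U(0)}\le d_0$ have a unique local solution. It continues uniquely beyond any time $t$ with $\sup_{[0,t)}|U|_*\le d_0$, and at such times
\begin{equation}\label{high}
\norm{U(t)}\ls e^{-ct}\norm{U(0)}+\sup_{s\le t}e^{-c(t-s)}|U(s)|_* .
\end{equation}
\end{prop}

\begin{proof}
Fix $T\ge1$, and let $\iota=\norm{U(0)}$ be small in terms of $T$. The data and \eqref{zdef} determine $Y_0$, with $\norm{Y_0}_X\ls\iota$.

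\emph{The nonlinear terms.} The space $\mathbb A=H^1H^2\subset H^{2,1}$ is a Banach algebra on which smooth functions act smoothly by composition. It contains $q$, $\zeta$ and $D\zeta$. Its elements are multipliers of $L^2L^2$ and of $H^{2,1}$; for the latter, note that $\dt\mathsf a\in L^2L^\infty$ if $\mathsf a\in\mathbb A$, while $H^{2,1}\subset L^\infty L^2$. By interpolation they are multipliers of $H^{1,1/2}$.

A spatial derivative maps $H^{3,3/2}$ to $H^{2,1}$, and $H^{2,1}$ to $H^{1,1/2}$. The trace maps $H^{2,1}$ to $H^{3/2,3/4}(\Sigma)$. On $\Sigma$, the algebra $H^1H^{3/2}$ multiplies both $H^1H^{1/2}$ and $L^2H^{3/2}$, and the intersection of these two spaces embeds in $H^{3/2,3/4}(\Sigma)$. This handles \eqref{curv} and the term $\Lambda^2z\,(e_3-n)$.

Every term of $Q$ vanishes to second order at $(Y,\theta)=0$. So if $\iota$, $\norm Y_{\mathbb X_T}$ and $\norm{\tilde Y}_{\mathbb X_T}$ are at most a small $r$, then
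\begin{equation}\label{nl}
\norm{Q(Y)}_{\mathbb F_T}\le C_Tr^2,\qquad\norm{Q(Y)-Q(\tilde Y)}_{\mathbb F_T}\le C_Tr\norm{Y-\tilde Y}_{\mathbb X_T}.
\end{equation}

\emph{Existence.} The operator $\cK$ has only a first and a third component, and at each time it is bounded from $X$ to $H^2\times H^{5/2}(\Sigma)$. We solve $\mathfrak LY=\cK Y+F$ by Picard iteration. By \eqref{maxreg}, the successive differences $V^j$ obey $\norm{V^{j+1}(t)}_X^2\ls\int_0^t\norm{V^j}_X^2$. So the iteration converges, and \eqref{maxreg} holds for $\mathfrak L-\cK$ on $(0,T)$ with a constant $C_T$.

Consider the set of $Y\in\mathbb X_T$ with $Y(0)=Y_0$ and $\norm Y_{\mathbb X_T}\le C_T'\iota$. For large $C_T'$ it is not empty: apply Proposition \ref{lin} with $F=(0,0,0,e^{-t\Lambda^2}G)$, where $G\in H^{1/2}(\Sigma)$ is the fourth row of $\mathfrak L$ at $Y_0$. For $Y$ in this set, $Q(Y)$ is compatible with $Y_0$, because $U(0)$ satisfies the stress condition. By \eqref{nl}, the contraction principle gives a solution of \eqref{lag} with $\norm Y_{\mathbb X_T}\le C_T'\iota$.

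\emph{Return to Eulerian coordinates.} Since $\norm{\zeta(t)}_3\le C_T\iota$, the map $\eta(t)$ is a diffeomorphism on each layer. Composition with it changes $L^2$ and $H^2$ norms by bounded factors. On $\Sigma$ the function $\zeta$ is small in $H^{5/2}\subset W^{2,4}$, so the free surfaces are graphs of a function $h$ that is small in $W^{2,4}$.

Write $H(h)=a^{ij}(\nabla h)\partial_i\partial_jh$, where $a^{ij}(0)$ is the identity matrix. Taking difference quotients of this equation gives $|h|_3\ls|H(h)|_1+|h|_0+\norm h_{W^{2,4}}^2$, and the last term can be absorbed. By \eqref{zdef},
\begin{equation}\label{back}
\norm{U(t)}\le C\big(\norm{Y(t)}_X+|h(t)|_1\big)\le C_T\iota\qquad(0\le t\le T),
\end{equation}
where $C$ does not depend on $T$.

\emph{Uniqueness.} Let $\tilde Y$ be another solution with the same data on a short interval. Give $\mathbb X_\tau$ and $\mathbb F_\tau$ the quotient norms from $(0,T)$. The operator $Q$ and the linear solution operator are causal, so the estimates above hold on $(0,\tau)$ uniformly in $\tau$. Functions that vanish near $t=0$ are dense among the elements of $\mathbb X_T$ that vanish at $t=0$, since the time regularity does not exceed $3/2$ \cite{LM}. Hence $\norm{Y-\tilde Y}_{\mathbb X_\tau}\to0$ as $\tau\to0$, and then \eqref{nl} forces $Y=\tilde Y$ on $(0,\tau)$ for small $\tau$. Restarting gives uniqueness for as long as $\norm U$ is small. In particular, solutions on overlapping intervals can be glued.

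\emph{The uniform estimate.} By \eqref{curv} and \eqref{zdef}, $|z|_0\ls|h|_0+C_T\iota^2$. For any $\gamma>0$, interpolation gives
\[
\norm{\cK Y}_{\mathbb F_T}\ls\norm q_{L^2L^2}+\norm v_{L^2H^1}+\norm z_{L^2H^{5/2}}
\le\gamma\norm Y_{\mathbb X_T}+C_{\gamma,T}\Big(\sup_{[0,T]}|U|_*+\iota^2\Big).
\]
Insert this and \eqref{nl} into \eqref{lindecay}, and use \eqref{back}. Choose first $T$ large, then $\gamma$ small, then $\iota$ small. We get
\[
\norm{U(T)}\le\tfrac12\norm{U(0)}+C\sup_{[0,T]}|U|_* .
\]
Now iterate with this fixed $T$, solving on $[jT,(j+2)T]$ at step $j$. As long as $|U|_*\le d_0$ we have $\norm{U(jT)}\ls d_0$, so the iteration can continue if $d_0$ is small. Together with \eqref{back} it yields \eqref{high}.
\end{proof}

\section{Growth and decay of solutions}\label{dyn}

\subsection{Preliminary estimates}

We consider solutions with admissible data and $\norm{U(0)}\le d_0$, up to the \emph{exit time} at which $|U|_*$ first reaches $d_0$. By \eqref{high} we have $\norm U\ls d_0$ on this interval. We decrease $d_0$ as needed. With the notation of Proposition \ref{red}, put $\kappa(t)=|\nabla f(a(t))|$. The kinematic condition and the trace theorem give
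\begin{equation}\label{adot}
|\dot a|+\norm{\dt h}_{L^4(\Sigma)}\ls\norm u_1\asymp\sqrt\cD .
\end{equation}

\begin{lem}\label{hypo}
There are absolutely continuous functions $\cN\asymp\cR$ and $\cH$, and constants $c_0,C_0>0$, such that
\begin{gather}
\dot\cN+2c_0(\cN+\cD)\le C_0\kappa^2,\label{N}\\
-\dot\cH\gtrsim\cD+\cR+\kappa^2,\qquad|\cH-f(a)|\ls\cR+\kappa\sqrt\cR .\label{H}
\end{gather}
If $f\ge0$ near $0$, we may also arrange that $\cH\asymp\cE$.
\end{lem}

\begin{proof}
Let $w(t)$ be a field that is $H^1$ across $\Omega(h)$ and vanishes on the walls. Subtract $\nabla P(\rho^h)=-g\rho^he_3$ from the momentum equation and test with $w$. This gives
\begin{equation}\label{work}
\frac d{dt}\int_{\Omega(h)}\rho u\cdot w+\mathcal W(w)=\int_{\Omega(h)}\rho u\cdot(\dt w+u\cdot\nabla w)-S:Dw,
\end{equation}
where
\[
\mathcal W(w)=\int_{\Omega(h)}\Big(g(\rho-\rho^h)w_3-\big(P(\rho)-P(\rho^h)\big)\dv w\Big)+\int_\Sigma\cG(h)\,w\cdot N .
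\]

For $\phi$ on $\Sigma$ let $\phi^\sharp=\sum_j\chi_j(x_3)\phi|_{\Sigma_j}$, where $\chi_j$ is a fixed cutoff with small support that equals $1$ near $x_3=j$. Then $\Theta=Id+h^\sharp e_3$ maps $\Omega_\pm$ onto $\Omega_\pm(h)$ and is $O(d_0)$-close to the identity in $C^1$. Put $\hat q=\tilde q\circ\Theta$. We use the three test fields
\[
w^1=-(\mathcal B\hat q)\circ\Theta^{-1},\qquad w^2=\tilde h^\sharp e_3,\qquad w^3=(\nabla f(a))^\sharp e_3,
\]
and set $I_j=\int\rho u\cdot w^j$. The $H^1$ norms of these fields are $\ls\norm{\tilde q}_0$, $|\tilde h|_1$ and $\kappa$ respectively.

We first bound the right side of \eqref{work}. We have $\dt q=-u\cdot\nabla q+gu_3-P'(\rho)\dv u$, and $\nabla q$ is bounded in $L^4$. With \eqref{adot} and the bound on $\mu'$, this gives $\norm{\dt\hat q}_0\ls\sqrt\cD$. Also
\[
\dt w^1=-(\mathcal B\dt\hat q)\circ\Theta^{-1}-(\dt h^\sharp\circ\Theta^{-1})\,\partial_3w^1,
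\]
so $\norm{\dt w^1}_{L^{4/3}}\ls\sqrt\cD$. By \eqref{adot} the same bound holds for $\dt w^2$ and $\dt w^3$. Since $\norm u_{L^4}\ls\sqrt\cD$, we conclude that
\begin{equation}\label{Ij}
\dot I_j+\mathcal W(w^j)\ls\cD+\sqrt\cD\,\norm{w^j}_1 .
\end{equation}

Next we bound $\mathcal W(w^j)$ from below. We have
\[
(\rho-\rho^h)\circ\Theta=(b+O(d_0))\hat q,\qquad\big(P(\rho)-P(\rho^h)\big)\circ\Theta=(\rho_0+O(d_0))\hat q .
\]
The densities $\rho$ and $\rho^h$ have the same masses, so $\norm{\cM\hat q}_0\ls d_0\norm{\hat q}_0$. By \eqref{bog} and $\rho_0'=-gb$,
\[
\mathcal W(w^1)=\int_\Omega b\hat q(\hat q-\cM\hat q)+O(d_0)\norm{\hat q}_0^2\gtrsim\norm{\tilde q}_0^2 .
\]
By \eqref{mono},
\[
\mathcal W(w^2)\ge c|\tilde h|_1^2-C\norm{\tilde q}_0^2,\qquad\mathcal W(w^3)\ge\tfrac14\kappa^2-C\cR .
\]

Choose $\gamma_1$ small and then $\gamma_2$ small, and put $I=I_1+\gamma_1I_2$, $J=I+\gamma_2I_3$. From \eqref{Ij}, \eqref{split} and $\norm u_0^2\ls\cD$ we get
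\[
\dot I+c\cR\ls\cD,\quad|I|\ls\cR,\qquad\dot J+c(\cR+\kappa^2)\ls\cD,\quad|J|\ls\cR+\kappa\sqrt\cR .
\]
By \eqref{energy} and \eqref{adot}, $\dot\cR=-\cD-\langle\nabla f(a),\dot a\rangle\le-\cD/2+C\kappa^2$. So $\cN=\cR+\gamma_3I$ and $\cH=\cE+\gamma_3J$ satisfy \eqref{N} and \eqref{H} for small $\gamma_3$. Finally, a nonnegative $C^2$ function satisfies $|\nabla f|^2\ls f$ near an interior zero. In that case $|J|\ls\cE$, and $\cH\asymp\cE$ for small $\gamma_3$.
\end{proof}

At the critical tension, after an initial transient, $\kappa$ controls the rest of the solution.

\begin{lem}\label{cone}
Let $\sigma=\sigma_c$ and $M=C_0/c_0$. Let $t_*\in[0,\infty]$ be the first time at which $\cN\le M\kappa^2$. The following hold up to the exit time.
\begin{enumerate}
\item For $t\le t_*$ we have $\cN(t)\le e^{-c_0t}\cN(0)$ and $|U(t)|_*\ls|U(0)|_*$.
\item For $t\ge t_*$ we have
\begin{equation}\label{slave}
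\cN(t)+c_0\int_{t_*}^te^{-2c_0(t-s)}\cD(s)\,ds\le M\kappa(t)^2 .
\end{equation}
\item If $a(t_*)\ne0$, then for $t\ge t_*$ we have $a(t)\neq0$ and
\begin{equation}\label{slow}
\big||a(t)|^{-2}-|a(t_*)|^{-2}\big|\ls1+t-t_* .
\end{equation}
If $a(t_*)=0$, the solution equals the steady state for $t\ge t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t<t_*$ we have $\cN>0$, and \eqref{N} gives $\dot\cN+c_0(\cN+\cD)\le0$. Hence $-\frac d{dt}\sqrt\cN\ge c_0\sqrt\cD\gtrsim|\dot a|$. This proves part 1.

By Proposition \ref{quartic}, $\kappa\ls|a|^3$ and $|D^2f(a)|\ls|a|^2$. Thus $|\frac d{dt}\kappa^2|\ls d_0^2\kappa\sqrt\cD$. For small $d_0$, \eqref{N} then gives
\[
\frac d{dt}(M\kappa^2-\cN)\ge2c_0\cN-2C_0\kappa^2+c_0\cD=-2c_0(M\kappa^2-\cN)+c_0\cD .
\]
Integrating from $t_*$ proves \eqref{slave}.

For $t_*\le s\le t\le s+1$, \eqref{adot} and \eqref{slave} give $|a(t)-a(s)|\ls\kappa(t)\ls|a(t)|^3$. So $a(s)$ and $a(t)$ vanish together, and otherwise $\big||a(t)|^{-2}-|a(s)|^{-2}\big|\ls1$. This proves \eqref{slow}. If $a(t_*)=0$, then $\cN(t_*)=0$, so $U(t_*)$ is the steady state.
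\end{proof}

We will also use the following observation. If $\cE(0)<0$, then $\cR\le-f(a)\ls|a|^2$ at all later times, and so
\begin{equation}\label{neg}
|U|_*\ls|a|\le\norm h_{L^2(\Sigma_0)} .
\end{equation}
To prove instability it is therefore enough to find arbitrarily small data with negative energy and a finite exit time.

\subsection{Proof of Theorems \ref{main}, \ref{crit} and \ref{noncrit}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Gamma>0$. By Proposition \ref{quartic} and Euler's identity for its quartic term, $f(a)\asymp|a|^4$ and $\kappa\asymp|a|^3$. Hence $\cH\asymp\cE\asymp|a|^4+\cR$. Let $\iota=\norm{U(0)}$ be small.

Up to time $t_*$ we have $|U|_*\ls\iota$. If $t_*$ is finite, then $\cR(t_*)\ls|a(t_*)|^6$, so $\cE(t)\le\cE(t_*)\ls\iota^4$ for $t\ge t_*$. Thus $|U|_*\ls\iota$ at all times, and the solution is global. By \eqref{H},
\[
-\dot\cH\gtrsim\cR+|a|^6\gtrsim\cH^{3/2}.
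\]
So $\cH\ls t^{-2}$ and $|U|_*\ls t^{-1/2}$. The estimate \eqref{high} transfers both bounds on $|U|_*$ to $\norm U$.

If $t_*=\infty$, then $|a|^6\ls\cN$ for all time and $\cN$ decays exponentially. By \eqref{high}, so does $\norm U$. If $t_*<\infty$, then either the solution is steady from $t_*$ on, or \eqref{slow} gives $\liminf t^{1/2}|a(t)|>0$. The data of Lemma \ref{data}, with $a\ne0$ and $\gamma$ small, have $t_*=0$ and fall in the last case.

Suppose now that $\Gamma<0$. If $\alpha<0$, take $a(0)=\iota\cos(y_1/L)$. Otherwise $L_1=L_2$ and $\alpha+\beta<0$, and we take $a(0)=\iota\cos(y_1/L)+\iota\cos(y_2/L)$. Use the data of Lemma \ref{data}, with $\gamma$ fixed so small that $t_*=0$.

By uniqueness the solution keeps the symmetries of its data. In the first case it is independent of $y_2$, so $r_2=0$. In the second it is invariant under exchange of $y_1$ and $y_2$, so $r_1^2=r_2^2$. In either case, along the solution,
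\[
-f(a)\asymp|a|^4,\qquad\kappa\asymp|a|^3,\qquad\cR\ls|a|^6,
\]
where the last bound comes from \eqref{slave}. Therefore $\cE(0)<0$ and $-\cH\asymp|a|^4$. By \eqref{H},
\[
\frac d{dt}(-\cH)^{-1/2}\le-c .
\]
The exit time is thus at most $C\iota^{-2}$. By \eqref{neg}, $\norm h_{L^2(\Sigma_0)}$ has reached a fixed $d>0$ by then.

Finally, take any admissible data with $\norm{U(0)}\le\iota$. Lemma \ref{cone} gives $|U|_*\ls\iota$ up to $t_*$. After that, either the solution is steady, or $\cR\ls|a|^6$ and $|a(t)|^{-2}\ge c\iota^{-2}-C(1+t)$. So $|U|_*\ls\iota$ for $t\le c'\iota^{-2}$, and \eqref{high} gives the same bound for $\norm U$. In particular $T_\iota\gtrsim\iota^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $P_\pm$ are analytic, so is $f$. The \L ojasiewicz inequality \cite{L} then gives $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{loj}
|f(a)|^{1-\vartheta}\ls|\nabla f(a)|\quad\text{near }0 .
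\end{equation}
Under either hypothesis of part 1, therefore, all critical points of $f$ near $0$ have $f=0$.

\emph{A local minimizer is stable.} Let $f\ge0$ near $0$. If the steady state is isolated, then $f>0$ on each small sphere $|a|=r$. For small data $\cE(0)$ is below the minimum of $f$ on that sphere. Since $f(a)+\cR\le\cE(0)$, we have $|a|<r$ and $\cR\le\cE(0)$ for all time. Stability follows from \eqref{split} and Proposition \ref{cont}.

In the analytic case, $\cH\asymp\cE$ and \eqref{loj} give $\cH^{1-\vartheta}\ls\kappa+\sqrt\cR$. While $\cH>0$, \eqref{H} yields
\[
-\frac d{dt}\cH^\vartheta\gtrsim(\cD+\cR+\kappa^2)^{1/2}\gtrsim|\dot a| .
\]
If $\cH$ reaches $0$, the solution is at rest from then on. Thus $|a(t)|\le|a(0)|+C\cE(0)^\vartheta$ and $\cR\le\cE(0)$, and stability follows as before.

\emph{Otherwise the steady state is unstable.} Suppose that $f(a')<0$ for arbitrarily small $a'$. Put $a=a'-\tau\nabla f(a')$, with $\tau>0$ small and fixed. Then $f(a)<-\frac\tau2|\nabla f(a')|^2$ and $|\nabla f(a)|\le2|\nabla f(a')|$. So the data $U^a$ of Lemma \ref{data}, with $\gamma=\tau/8$, have $\cE(0)<0$.

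If the exit time were infinite, $\cH$ would be bounded, and \eqref{H} would give $\int_0^\infty(\cR+\kappa^2)\,dt<\infty$. Along a sequence of times, $\cR$ would tend to $0$ and $a(t)$ would tend to a critical point $a_\infty$ with $|a_\infty|\le d_0$. Then $f(a_\infty)\le\cE(0)<0$, which is impossible for small $d_0$. In view of \eqref{neg}, this proves part 1.

\emph{Part 2.} When $L_1>L_2$, translations act on the plane $K$ by rotations, so $f$ is radial. If the steady state is not isolated, there are arbitrarily small $r>0$ such that $\nabla f=0$ on the circle $|a|=r$. Fix one. For small enough data, Lemma \ref{cone} gives $|a|+\sqrt\cR<r$ up to time $t_*$.

Suppose that $|a(t)|=r$ at some $t>t_*$. Then $\kappa(t)=0$, so \eqref{slave} forces $\cD=0$ on $[t_*,t]$. Hence $a(t)=a(t_*)$, a contradiction. Thus $|a|<r$ for all time, and $\cR\ls r^6$ after $t_*$. Proposition \ref{cont} gives a global solution with $\norm U\ls r$. This proves stability.

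\emph{Part 3.} Take the pressure laws of Lemma \ref{osc}. The steady state is not a local minimizer. By Rolle's theorem the radial function $f$ has critical points accumulating at $0$, so part 2 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncrit}]
If $\sigma>\sigma_c$, then $K=\{0\}$ and $\kappa=0$. The claim follows from \eqref{N}, \eqref{split} and \eqref{high}.

Let $\sigma<\sigma_c$. Since $\cL$ is symmetric on the finite-dimensional space $K$, we have $|\langle\cL a,a\rangle|\ls|\cL a|^2\ls\kappa^2+|a|^4$. Hence
\begin{equation}\label{sub}
-\cH\ls\cR+\kappa^2+|a|^3 .
\end{equation}
Take the data of Lemma \ref{data} with $a(0)=\iota\cos(y_1/L)$ and $\gamma$ small. Then $\cE(0)<0$ and $-\cH(0)\gtrsim\iota^2$.

Let $B$ be a large constant, and take $d_0$ small in terms of $B$. As long as $|a|\le B\sqrt{-\cH}$, the last term of \eqref{sub} can be absorbed, and \eqref{H} gives
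\[
\frac d{dt}\sqrt{-\cH}\gtrsim(\cD+\cR+\kappa^2)^{1/2}\gtrsim|\dot a|+\sqrt{-\cH},
\]
with constants independent of $B$. Integrating gives $|a|\le C\sqrt{-\cH}$ with $C$ independent of $B$. So for $B=2C$ the assumption persists up to the exit time. Until then $-\cH$ grows exponentially, so the exit time is finite. By \eqref{neg}, the steady state is unstable.
\end{proof}

\end{document}
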